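# Saturated ideals and the tree property at $\omega_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox and Eskew proved that if $2^\omega\le\omega_2$, then a saturated ideal on $\omega_2$ yields a special $\omega_2$-Aronszajn tree. They left open whether the bound on the continuum is needed. We show that the bound is exact. From an almost huge cardinal we obtain a model of $2^\omega=\omega_3$ in which $\omega_2$ has the tree property and carries a saturated normal ideal containing the approachability ideal. This also answers a question of Foreman and Magidor. From a huge cardinal we combine a saturated ideal on $\omega_2$ with $(\omega_3,\omega_2)\twoheadrightarrow(\omega_2,\omega_1)$ and the tree property at both $\omega_2$ and $\omega_3$. We also prove the Cox–Eskew implication with a weaker hypothesis and an additional conclusion.

## 1. Introduction

A normal ideal $J$ on $\kappa$ is *saturated* if $\mathcal P(\kappa)/J$ is $\kappa^+$-c.c. A set $S\subseteq\kappa$ is in the *approachability ideal* $I[\kappa]$ if there are bounded sets $a_\xi\subseteq\kappa$ ($\xi<\kappa$) and a club $C$ such that every $\alpha\in S\cap C$ has a cofinal subset of order type $\operatorname{cf}\alpha$ whose proper initial segments lie in $\{a_\xi:\xi<\alpha\}$. An extension $W\subseteq W'$ has the *$\mu$-approximation property* [7] if $W$ contains every set of ordinals $b\in W'$ such that $b\cap a\in W$ for all $a\in W$ with $|a|^W<\mu$. The principle $\square^*_\mu$ implies that $\mu^+\in I[\mu^+]$ and that the tree property fails at $\mu^+$.

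### Previous results

The main theorem of Cox and Eskew [2] is the following.

> If $\mu$ is regular, $2^{<\mu}\le\mu^+$, and $\mu^+$ carries a weakly presaturated ideal concentrating on $\operatorname{cof}(\mu)$, then $\square^*_\mu$ holds.

Such an ideal exists if $\mu^+$ carries a saturated normal ideal, or if $(\mu^{++},\mu^+)\twoheadrightarrow(\mu^+,\mu)$. Under the same cardinal arithmetic, they showed that the quotient by a weakly presaturated ideal on $\mu^+$ cannot have the $\mu$-approximation property.

Eskew [3] weakened the ideal hypothesis to $\mathrm{wCC}(\mu^+,\operatorname{cof}(\mu))$. This says that every $f:\mu^+\to\mu^+$ is exceeded by some canonical function on a stationary set of ordinals of cofinality $\mu$.

Two questions remained open.

1. Is the tree property at $\omega_2$ consistent with a saturated ideal on $\omega_2$, or with $(\omega_3,\omega_2)\twoheadrightarrow(\omega_2,\omega_1)$? See [2, 3].
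2. Can a saturated normal ideal on $\omega_2$ contain $I[\omega_2]$? This was asked by Foreman and Magidor [5] and again in [4].

Section 3 of [2] shows that the usual constructions of saturated ideals force weak square. Mohammadpour showed that the forcing of [12] does not answer these questions either (see [3]).

### New results

We answer both questions positively. The main case below is $\tau=\omega$.

**Theorem A.** *Let $\tau$ be an infinite regular cardinal with an almost huge cardinal above it, and let $3\le n<\omega$. There is a forcing extension, with no new sequences of ordinals of length less than $\tau$, in which $2^\tau=\tau^{+n}$ and:*

1. *$\tau^{++}$ has the tree property;*
2. *$\tau^{++}$ carries a saturated normal ideal $J$ with $I[\tau^{++}]\subseteq J$;*
3. *forcing with $\mathcal P(\tau^{++})/J$ has the $\tau^+$-approximation property.*

**Theorem B.** *Let $\tau$ and $n$ be as above, and suppose there is a huge cardinal above $\tau$. There is a forcing extension, with no new sequences of ordinals of length less than $\tau$, in which $2^\tau=\tau^{+n}$ and:*

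1. *both $\tau^{++}$ and $\tau^{+3}$ have the tree property;*
2. *$\tau^{++}$ carries a saturated normal ideal;*
3. *$(\tau^{+3},\tau^{++})\twoheadrightarrow(\tau^{++},\tau^+)$.*

With [2], Theorem A gives the exact range of the implication.

**Corollary.** *Assume an almost huge cardinal is consistent, and let $1\le n<\omega$. The theory ZFC + "$2^\omega=\omega_n$ and $\omega_2$ carries a saturated normal ideal" proves $\square^*_{\omega_1}$ if and only if $n\le2$.*

Although the bound cannot be raised, it can be replaced by a combinatorial hypothesis. Let $\mu$ be regular and uncountable. Call a reflexive well-ordering $R$ of a set $Z$ *$\mathcal F$-covered* if $\{a\in[Z]^{<\mu}:R{\restriction}a\in\mathcal F\}$ is cofinal in $[Z]^{<\mu}$. Let $\mathrm{WO}(\mu,\delta)$ say that for some family $\mathcal F$ of size at most $\delta$, the order types of the $\mathcal F$-covered well-orderings of $\delta$ are unbounded in $\delta^+$.

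The principle $\mathrm{WO}(\mu,\mu^+)$ follows trivially from $2^{<\mu}\le\mu^+$. It is preserved by $\mu$-c.c. forcing, so it puts no bound on the continuum.

**Theorem C.** *If $\mathrm{WO}(\mu,\mu^+)$ and $\mathrm{wCC}(\mu^+,\operatorname{cof}(\mu))$ hold, then $\mathrm{WO}(\mu,\mu)$ holds. In turn, $\mathrm{WO}(\mu,\mu)$ implies $\square^*_\mu$ and the existence of a weak $\mu$-Kurepa tree, that is, a tree of size and height $\mu$ with more than $\mu$ cofinal branches.*

### Method and credit

As in Kunen's construction [10], we have an embedding $j$ with critical point $\kappa$ and a $\kappa$-c.c. forcing $\mathbb P$ such that $j(\mathbb P)$ absorbs our whole forcing. Our $\mathbb P$ adds at least $j(\kappa)$ subsets of $\tau$. It therefore escapes the barrier in [2], which assumes $|\mathbb P|<j(\kappa)$.

Each collapse in $\mathbb P$ is computed from only a small set of these subsets. To prove the approximation property, we must mix names at infinitely many collapses at once, using different generic bits for different collapses. For this purpose we replace Cohen forcing by a forcing with rows of unbounded width below a Mahlo cardinal, which becomes $\tau^+$.

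We build on Mitchell's forcing [11], its analysis by term orderings [1], and iterations along partial orders (see [6]). Proving approximation by mixing names is a known technique [8, 13]. Lemma 5 adapts Silver's branch argument. Section 5 adapts Kunen's master condition and Magidor's modification for almost huge embeddings (see [4]). The proof of Theorem C reorganizes the argument of [2, 3].

We use Easton's lemma and two facts from [9, §§23–24].

* (Kunen) There is no nontrivial elementary embedding $V_{\eta+2}\to V_{\eta+2}$.
* A cardinal $\delta$ is huge with target $\kappa>\delta$ if and only if $\{x\subseteq\kappa:\operatorname{ot}x=\delta\}$ carries a normal fine $\delta$-complete ultrafilter.

## 2. A family of forcings

In Sections 2 and 3, fix a regular $\tau$ and a Mahlo cardinal $\mu>\tau$.

### The base forcing

Let $X$ be a set, whose elements we call *columns*. Elements of the interval $[\tau,\mu)$ are *rows*. The poset $\mathbb C(X)$ consists of the partial functions $c$ from $[\tau,\mu)\times X$ to $2$ such that

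* $c$ has entries in fewer than $\tau$ rows, and
* $c$ has at most $|\rho|$ entries in row $\rho$.

It is ordered by reverse inclusion, and every condition has size less than $\mu$. Write $A$ for the generic function. For $x\in X$, define $a_x\in{}^\tau2$ by $a_x(\eta)=A(\tau+\eta,x)$.

**Lemma 1.** *$\mathbb C(X)$ is ${<}\tau$-closed and $\mu$-c.c. It forces the $a_x$ to be distinct. If $|X|\ge\mu$, it forces $\mu=\tau^+$.*

*Proof.* Closure is clear, and distinctness follows by using a fresh row.

Given $\mu$ conditions, thin them out so that their sets of rows form a $\Delta$-system. Their restrictions to the rows in the root have sizes bounded below $\mu$. Thin out again so that these restrictions have domains forming a $\Delta$-system and agree on its root. The remaining conditions are pairwise compatible.

Finally, let $\tau\le\gamma<\mu$ and take distinct columns $x_\xi$ for $\xi<\gamma$. By density, for each $\xi<\gamma$ there is $\eta<\tau$ such that $\xi$ is least with $A(\gamma+\eta,x_\xi)=1$. So $\gamma$ is collapsed to $\tau$. ∎

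### Frames

A *node* is a pair $i=(\delta_i,z_i)$, where the *level* $\delta_i\ge\mu$ is inaccessible and $z_i$ is a set. Put
$$i'\prec i\iff \delta_{i'}<\delta_i,\quad z_{i'}\subseteq z_i,\quad\text{and}\quad |z_{i'}|<\delta_i .$$
This relation is transitive and well-founded.

A *chain* is a set of at most $\delta$ nodes, all of the same level $\delta$, whose second coordinates are well-ordered by inclusion. A *support* is a union of fewer than $\mu$ chains. Supports are closed under subsets and under unions of size less than $\mu$.

A *frame* is a pair $(X,I)$, where $I$ is a set of nodes with $z_i\subseteq X$ for all $i\in I$. We define a forcing $\mathbb F(X,I)$ by recursion on levels. For $i\in I$, let
$$\mathbb F_i=\mathbb F(z_i,\{i'\in I:i'\prec i\}).$$
Let $\mathrm{Nm}_i$ be the set of names contained in $\{\check v:v\in\delta_i\times2\}\times\mathbb F_i$ that are forced by every condition to belong to ${}^{<\delta_i}2$. "The name for $x$" will mean $\{(\check v,w):w\Vdash\check v\in x\}$.

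A condition of $\mathbb F(X,I)$ is a pair $p=(c,q)$, where $c\in\mathbb C(X)$ and $q$ is a function whose domain is a support contained in $I$, with $q(i)\in\mathrm{Nm}_i$. Outside its domain we read $q(i)$ as the empty name. Let $p{\restriction}i\in\mathbb F_i$ be obtained by restricting $c$ to the columns in $z_i$ and $q$ to the nodes preceding $i$.

Put $(c',q')\le(c,q)$ if $c'\supseteq c$, $\operatorname{dom}q'\supseteq\operatorname{dom}q$, and
$$(c',q'){\restriction}i\Vdash_{\mathbb F_i}q'(i)\supseteq q(i)\qquad\text{for all }i\in\operatorname{dom}q .$$
The *term order* is defined by $q'\le_tq$ if $\operatorname{dom}q'\supseteq\operatorname{dom}q$ and $\Vdash_{\mathbb F_i}q'(i)\supseteq q(i)$ for all $i$. For $D\subseteq I$, let $\mathbb T(D)$ be the set of such functions $q$ with domain contained in $D$, ordered by $\le_t$.

A *subframe* of $(X,I)$ is a frame $(Y,D)$ with $Y\subseteq X$ and $D$ a $\prec$-downward closed subset of $I$. For example, any $Y\subseteq X$ gives the subframe $(Y,I_Y)$, where
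$$I_Y=\{i\in I:z_i\subseteq Y\}.$$
We write $\mathbb F|Y$, $p|Y$ and $G|Y$ for the restrictions of the forcing, a condition and a generic filter to this subframe.

**Lemma 2.** *Let $(Y,D)$ be a subframe of $(X,I)$, and write $\bar p$ for the restriction of $p$ to it.*

*(a) If $w\le\bar p$ in $\mathbb F(Y,D)$, let $w\wedge p$ agree with $w$ on the subframe and with $p$ elsewhere. Then $w\wedge p$ is a condition below both $w$ and $p$. Hence $\mathbb F(Y,D)$ is a complete suborder, and any statement about its generic extension that is forced by $p$ is forced by $\bar p$.*

*(b) Suppose $p$ forces that $\dot b$ is a function between two given ground model sets and is not in the $\mathbb F(Y,D)$-extension. Then there are $r^0,r^1\le p$ with $\bar r^0=\bar r^1$ that decide some value of $\dot b$ differently.*

*(c) Suppose $(c,q)\le(c_0,q_0)$. At any set of nodes of $\operatorname{dom}q$, replace $q(i)$ by the name for "$q(i)$ if $q(i)\supseteq q_0(i)$, and $q_0(i)$ otherwise". The result $q'$ satisfies $(c,q')\le(c,q)$. If this is done at all nodes, then $q'\le_tq_0$.*

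*Proof.* (a) For $i\in D$, the poset $\mathbb F_i$ is the same in both frames, and $(w\wedge p){\restriction}i=w{\restriction}i$. At other nodes the names of $p$ are unchanged. This gives the two inequalities. The rest follows because restriction preserves the order.

(b) Suppose not, and let $G\ni p$ be generic. By (a), any two conditions whose restrictions lie in $G$ have extensions with equal restrictions. So $b(\eta)=v$ if and only if some $r\le p$ with $\bar r\in G$ forces this. This defines $b$ in the smaller extension, a contradiction.

(c) By induction on $\delta_i$ we have $(c,q'){\restriction}i\le(c,q){\restriction}i$, and the latter condition forces $q'(i)=q(i)$. ∎

We call the operation in (c) *normalization*. It acts on each node separately, so it preserves agreement between two conditions on a set of nodes.

**Lemma 3.** *Let $(X,I)$ be a frame.*

*(a) If $\theta>\mu$ is inaccessible and $\delta_i,|z_i|<\theta$ for all $i\in I$, then each $\mathbb F_i$ has size less than $\theta$, and $\mathbb F(X,I)$ and all the $\mathbb T(D)$ are $\theta$-c.c.*

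*(b) Each $\mathbb T(D)$ is ${<}\mu$-closed. Every sequence of ordinals of length less than $\mu$ added by $\mathbb F(X,I)$ lies in $V[A]$.*

*(c) $\mathbb F(X,I)$ forces $|z_i|\le|\delta_i|$ for every $i\in I$.*

*Proof.* (a) Each node has fewer than $\theta$ predecessors. So $|\mathbb F_i|,|\mathrm{Nm}_i|<\theta$ by induction.

A support uses fewer than $\mu$ levels and has at most $\delta$ nodes of level $\delta$. Given $\theta$ conditions, thin them out so that their sets of levels form a $\Delta$-system with root $L$. The parts of their supports with levels in $L$ have size at most $\max(\mu,\sup L)<\theta$. Apply the $\Delta$-system lemma to these parts and to the domains of the first coordinates. Then thin out so that the conditions agree on the roots. The union of any two remaining conditions is a common extension, also in the term order.

(b) By (a) and Lemma 1, $\mathbb F_i$ is $\delta_i$-c.c., so it keeps $\delta_i$ regular. Hence a $\le_t$-decreasing sequence of length less than $\mu$ has a lower bound: take the union of the domains, and at each node the name for the union. By Lemma 2(c), the identity map is a projection from $\mathbb C(X)\times\mathbb T(I)$ onto $\mathbb F(X,I)$. Now apply Easton's lemma.

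(c) Let $g_i$ be the union of the values of the names $q(i)$ in the generic filter. For $x\in z_i$, we can extend any $q(i)$ to the name for $q(i)^\frown\dot a_x$. So each $a_x$ with $x\in z_i$ occurs as a block of $g_i$. Distinct $x$ give distinct starting points below $\delta_i$. ∎

## 3. Two preservation lemmas

**Lemma 4 (Approximation).** *Let $(X,I)$ be a frame, $Y\subseteq X$, and $G$ generic for $\mathbb F=\mathbb F(X,I)$. Suppose $\Theta\in V$, $b\in V[G]$ is a subset of $\Theta$, and $b\cap a\in V[G|Y]$ for all $a\in([\Theta]^{<\mu})^V$. Then $b\in V[G|Y]$.*

*Proof.* Suppose $(c_0,q_0)$ forces that $\dot b$ is a counterexample. Say that $q$ *splits* $c$ if there are $c^0,c^1\le c$ and $\eta\in\Theta$ such that
$$c^0|Y=c^1|Y,\qquad(c^0,q)\Vdash\eta\notin\dot b,\qquad(c^1,q)\Vdash\eta\in\dot b .$$

*Claim. For all $c\le c_0$ and $q\le_tq_0$, some $q'\le_tq$ splits $c$.*

By Lemma 2(b), there are $\eta$ and $(c^0,q^0),(c^1,q^1)\le(c,q)$ with the same restriction to $Y$ that force $\eta\notin\dot b$ and $\eta\in\dot b$ respectively. By normalizing, assume $q^0,q^1\le_tq$. Let $s=\operatorname{dom}q^0\cup\operatorname{dom}q^1$.

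The set $s\setminus I_Y$ is a union of fewer than $\mu$ nonempty chains. For the least node $i$ of each chain, pick a point of $z_i\setminus Y$. This gives $E\subseteq X\setminus Y$ with $|E|<\mu$ such that we can choose $x_i\in E\cap z_i$ for every $i\in s\setminus I_Y$. Choose a row $\rho\ge|E|$ used by neither $c^0$ nor $c^1$.

Define $q'$ on $s$ as follows. For $i\in I_Y$, let $q'(i)=q^0(i)=q^1(i)$. For other $i$, let $q'(i)$ be the name for
$$q^l(i),\qquad\text{where }l=\dot A(\rho,x_i).$$
This is an $\mathbb F_i$-name because $x_i\in z_i$. Clearly $q'\le_tq$.

For $l<2$, extend $c^l$ to $d^l$ by giving the value $l$ to every point of $\{\rho\}\times E$. This is a condition because $|E|\le|\rho|$. Then $(d^l,q')\le(c^l,q^l)$, and $d^0|Y=d^1|Y$ because $E\cap Y=\emptyset$. This proves the claim.

Since $\mu$ is Mahlo, for large regular $\theta$ there is $N\prec H_\theta$, containing all the parameters, such that $\bar\mu=N\cap\mu$ is an inaccessible cardinal below $\mu$, $|N|=\bar\mu$, and ${}^{<\bar\mu}N\subseteq N$. To find it, take a suitable inaccessible stage of a continuous elementary chain $\langle N_\xi:\xi<\mu\rangle$ of models of size less than $\mu$ in which $\mathcal P(N_\xi)\subseteq N_{\xi+1}$.

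Using the claim inside $N$, build a $\le_t$-decreasing $\bar\mu$-sequence of elements of $N$ below $q_0$ such that every $c\le c_0$ in $N$ is split by some member of the sequence. Let $q^*$ be a lower bound. Then $q^*$ splits every such $c$, with witnesses in $N$.

Put $a=N\cap\Theta$. Choose $(c,q)\le(c_0,q^*)$ and an $\mathbb F|Y$-name $\sigma$ such that $(c,q)\Vdash\dot b\cap a=\sigma$. The condition $c\cap N$ uses fewer than $\tau$ rows, all below $\bar\mu$. It therefore has size less than $\bar\mu$ and belongs to $N$. It extends $c_0$, since $c_0\subseteq N$.

Take $c^0,c^1,\eta\in N$ witnessing that $q^*$ splits $c\cap N$. Since $c\cap N\subseteq c^l\subseteq N$, each $c\cup c^l$ is a condition. Now
$$(c\cup c^0,q)\Vdash\eta\notin\sigma,\qquad(c\cup c^1,q)\Vdash\eta\in\sigma .$$
These two conditions have the same restriction to $Y$, contradicting Lemma 2(a). ∎

The next lemma is needed only for Theorem B. We always take level $\gamma$ of a $\kappa$-tree to be $\{\gamma\}\times\nu$ for some $\nu<\kappa$. For a branch $b$, we write $b(\gamma)$ for its element on level $\gamma$.

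**Lemma 5 (Branches).** *Let $(X,D)$ be a subframe of $(X,I)$. Let $\kappa>\mu$ satisfy $\kappa\subseteq X$ and $\kappa\subseteq z_i$ for all $i\in I\setminus D$. Suppose that in the extension by $\mathbb F(X,D)$, $\kappa$ is regular and $T$ is a $\kappa$-tree. Then passing to the extension by $\mathbb F(X,I)$ adds no cofinal branch to $T$.*

*Proof.* Write conditions as $(c,d,u)$ with $d\in\mathbb T(D)$ and $u\in\mathbb T(I\setminus D)$. The restriction of $(c,d,u)$ to the subframe is $(c,d)$. Suppose $(c_0,d_0,u_0)$ forces the hypotheses and forces that $\dot b$ is a new cofinal branch. Say that $(c,d)$ *separates* $u^0,u^1$ *at* $\gamma$ if $(c,d,u^0)$ and $(c,d,u^1)$ decide $\dot b(\gamma)$ differently.

*Step 1.* Let $c\le c_0$, $d\le_td_0$ and $u^0,u^1\le_tu_0$. We find $c'\le c$, $d'\le_td$ and $v^l\le_tu^l$ such that $(c',d')$ separates $v^0,v^1$ at some level.

By Lemma 2(b), take $r,r'\le(c,d,u^0)$ with a common restriction $w$ that decide some $\dot b(\gamma)$ differently. Extend $w\wedge(c,d,u^1)$ to a condition $r^1$ deciding $\dot b(\gamma)$, and let $w'$ be its restriction. One of $w'\wedge r$ and $w'\wedge r'$ disagrees with $r^1$ about $\dot b(\gamma)$. Normalizing this condition and $r^1$ gives what we need.

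*Step 2.* Let $d\le_td_0$ and $u\le_tu_0$. Starting from $u^0=u^1=u$, repeat Step 1, each time with a $c\le c_0$ incompatible with all the $c'$ obtained so far. Take lower bounds in the term order at limit stages. By the $\mu$-c.c., the process stops before stage $\mu$. We obtain $d'\le_td$, $u^0,u^1\le_tu$, and a maximal antichain $\mathcal A$ below $c_0$ such that for each $c\in\mathcal A$, $(c,d')$ separates $u^0,u^1$ at some level.

*Step 3.* Apply Step 2 successively at all $s\in{}^{<\tau}2$, in order of increasing length, strengthening $d$ as we go and taking lower bounds at limits. There are fewer than $\mu$ steps. We obtain $d\le_td_0$, an ordinal $\gamma^*<\kappa$, terms $u_s\le_tu_0$, and maximal antichains $\mathcal A_s$ below $c_0$ such that

* $u_{s'}\le_tu_s$ whenever $s\subseteq s'$, and
* for $c\in\mathcal A_s$, $(c,d)$ separates $u_{s^\frown0},u_{s^\frown1}$ at a level below $\gamma^*$.

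*Step 4.* For $x<\kappa$, define $v_x$ on the support $\bigcup_s\operatorname{dom}u_s$ by letting $v_x(i)$ be the name for
$$\bigcup_{\eta<\tau}u_{\dot a_x\restriction\eta}(i).$$
This is in $\mathrm{Nm}_i$, because $x\in z_i$ and the proper initial segments of $a_x$ are in $V$. If $c$ contains the entries saying $s\subseteq a_x$, then $(c,d,v_x)\le(c,d,u_s)$.

Let $H\ni(c_0,d)$ be generic for $\mathbb F(X,D)$. In $V[H]$, choose for each $x<\kappa$ a condition $r_x\le(c_0,d,v_x)$ with $\bar r_x\in H$ that forces a value $t_x$ for $\dot b(\gamma^*)$.

Let $x\ne y$, say with $s^\frown0\subseteq a_x$ and $s^\frown1\subseteq a_y$. Choose $w\in H$ below $\bar r_x$ and $\bar r_y$ whose first coordinate contains these entries and extends a member of $\mathcal A_s$. Then $w\wedge r_x$ and $w\wedge r_y$ force different values for some $\dot b(\gamma)$ with $\gamma<\gamma^*$. By Lemma 2(a), these values lie below $t_x$ and $t_y$, respectively, in $T$. Hence $t_x\ne t_y$. So level $\gamma^*$ has size $\kappa$ in $V[H]$, a contradiction. ∎

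## 4. The main forcing

### Choosing the embedding

An *almost huge embedding* with critical point $\kappa$ and *target* $\lambda=j(\kappa)$ is an elementary $j:V\to M$ with ${}^{<\lambda}M\subseteq M$. It is *huge* if ${}^\lambda M\subseteq M$. In either case $\lambda$ is inaccessible and $V_\lambda\subseteq M$. Call $j$ *reduced* if $|j(\lambda)|=\lambda$ and $j[\lambda]$ is cofinal in $j(\lambda)$. The following lemma is standard.

**Lemma 6.** *Let $j$ be almost huge, let $\rho\in(\kappa,\lambda]$ be inaccessible, and put*
$$M_\rho=\{j(f)(j[\beta]):\kappa\le\beta<\rho,\ f:[\beta]^{<\kappa}\to V\}.$$
*Then $\rho\subseteq M_\rho$. If $M_\rho\cap\lambda=\rho$, there is a reduced almost huge embedding with critical point $\kappa$ and target $\rho$.*

*Proof.* Since $j[\beta]\cap j(\beta')=j[\beta']$ for $\beta'\le\beta$, any fewer than $\rho$ elements of $M_\rho$ can be represented with the same $\beta$. The Tarski–Vaught test gives $\operatorname{ran}j\subseteq M_\rho\prec M$. Also $\rho\subseteq M_\rho$, since $\beta=\operatorname{ot}j[\beta]$.

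Given functions $f_\xi$ for $\xi<\zeta\le\beta$, let $g(x)$ list the values $f_\xi(x)$ for $\xi\in x\cap\zeta$ in increasing order of $\xi$. Then $j(g)(j[\beta])=\langle j(f_\xi)(j[\beta]):\xi<\zeta\rangle$. So $M_\rho$ is closed under sequences of length less than $\rho$.

If $M_\rho\cap\lambda=\rho$, composing $j$ with the transitive collapse of $M_\rho$ gives an almost huge $j'$ with target $\rho$. Every ordinal below $j'(\rho)$ has the form $j'(f)(j'[\beta])$ with $\beta<\rho$ and $f:[\beta]^{<\kappa}\to\rho$. There are $\rho$ such functions and each is bounded, so $j'$ is reduced. ∎

We treat the two theorems together.

* **Case A.** Let $\lambda$ be the least target of an almost huge embedding with critical point above $\tau$.
* **Case B.** Let $\lambda$ be the least target of a huge embedding with critical point above $\tau$.

Let $\kappa$ be the critical point of such an embedding. In both cases:
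$$\text{no cardinal in }(\tau,\kappa)\text{ is huge with target }\kappa.\tag{1}$$
By Lemma 6 with $\rho=\lambda$, fix a reduced almost huge $j:V\to M$ with critical point $\kappa$ and target $\lambda$. Fix a Mahlo cardinal $\mu\in(\tau,\kappa)$.

In Case A, minimality and Lemma 6 give, for each inaccessible $\rho\in(\kappa,\lambda)$, an ordinal $\beta_\rho<\rho$ and a function $f_\rho$ such that
$$\eta_\rho:=j(f_\rho)(j[\beta_\rho])\in[\rho,\lambda).$$
Let $B$ be the set of $\alpha\in(\kappa,\lambda)$ of cofinality $\omega$ that are closed under $\rho\mapsto\eta_\rho$. Call $z\in[V_\lambda]^{<\kappa}$ *correct* if for every inaccessible $\rho\in z$ above $\kappa$,
$$\beta_\rho,\eta_\rho\in z\qquad\text{and}\qquad f_\rho(z\cap\beta_\rho)=\operatorname{ot}(z\cap\eta_\rho).$$
In Case B, let $B=[\kappa,\lambda)$ and call every $z$ correct.

### Definition of the forcing

Let $\chi=\lambda^{+(n-3)}$ and $X=V_\lambda\cup\chi$. Let $I$ consist of the following nodes:

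1. $(\mu,V_{\gamma+1})$ for $\mu\le\gamma<\kappa$;
2. $(\delta,\operatorname{ran}\pi)$, where $\pi:V_{\gamma+1}\to V_{\alpha+1}$ is elementary, $\gamma<\kappa$, $\alpha\in B$, $\operatorname{crit}\pi=\delta>\mu$, $\pi(\delta)=\kappa$, and $\operatorname{ran}\pi$ is correct.

Let $K=\{(\kappa,V_{\alpha+1}):\alpha\in B\}$, and put
$$\mathbb P=\mathbb F(X,I),\qquad\mathbb R=\mathbb F(X,I\cup K),\qquad\mathbb T=\mathbb T(K).$$
Our model is $W=V[F]$, where $F$ is generic for $\mathbb R$.

Identify the node $(\kappa,V_{\alpha+1})$ with $\alpha$. An element of $\mathbb T$ is then a function $t$ with domain in $[B]^{\le\kappa}$ such that $t(\alpha)$ is a $\mathbb P|V_{\alpha+1}$-name for an element of ${}^{<\kappa}2$. We write conditions of $\mathbb R$ as pairs $(p,t)$ with $p\in\mathbb P$ and $t\in\mathbb T$. Normalizing at the nodes of $K$ shows that the identity map $\mathbb P\times\mathbb T\to\mathbb R$ is a projection.

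**Lemma 7.** *$W$ has no new sequences of ordinals of length less than $\tau$. In $W$ we have $\mu=\tau^+$, $\kappa=\tau^{++}$, $\lambda=\tau^{+3}$ and $2^\tau=\tau^{+n}$.*

*Proof.* The first assertion and $\mu=\tau^+$ follow from Lemmas 1 and 3(b).

By Lemma 3(a), $\mathbb P$ is $\kappa$-c.c. and $\mathbb R$ is $\lambda$-c.c. Taking unions shows that $\mathbb T$ is ${<}\kappa$-closed, so $\mathbb R$ preserves $\kappa$ by Easton's lemma. By Lemma 3(c), all cardinals in $(\mu,\kappa)$ and $(\kappa,\lambda)$ are collapsed.

The $a_x$ show that $2^\tau\ge\chi$. Every subset of $\tau$ lies in $V[A]$, and there are only $\chi^{<\mu}=\chi$ nice $\mathbb C(X)$-names for such sets. ∎

### Absorbing $\mathbb R$ into $j(\mathbb P)$

Put $\mathbb P'=j(\mathbb P)$ and $I'=j(I)$. Each $i\in I'$ has $\delta_i,|z_i|<\lambda$. All supports, conditions and names in the definition of $\mathbb F(j(X),I')$ have size less than $\lambda$. By the closure of $M$, the absoluteness of forcing for bounded formulas, and induction on levels, $\mathbb P'$ equals $\mathbb F(j(X),I')$ as computed in $V$. In particular, $\mathbb P'$ is $\lambda$-c.c. in $V$.

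Let $Y=j[X]$. Note that $Y\cap\lambda=\kappa$ and $Y\cap j(V_\lambda)=j[V_\lambda]$. Put
$$e(\delta,z)=(\delta,j[z]),\qquad D=e[I\cup K].$$
Our forcings use columns only as labels. So relabelling by $j{\restriction}X$ induces, by recursion on levels, an isomorphism
$$e:\mathbb R\to\mathbb F(Y,D).$$
The maps $e$ and $j$ agree on $I$ and on $\mathbb P$. Indeed, the elements of $I$ and $\mathbb P$ are built from columns by forming sets of size less than $\kappa$, and $j$ acts pointwise on such sets.

**Lemma 8.**

*(a) $(Y,D)$ is a subframe of $(j(X),I')$. Hence $e:\mathbb R\to\mathbb P'$ is a complete embedding.*

*(b) If $i\in I'_Y\setminus D$, then $\kappa\subseteq z_i$.*

*(c) In Case A, $I'_Y=D$.*

*Proof.* In Case A, for $y\in[V_\lambda]^{<\lambda}$, the set $j[y]$ is correct in the sense of $M$ exactly when every inaccessible $\rho\in y$ above $\kappa$ satisfies
$$\beta_\rho,\eta_\rho\in y\qquad\text{and}\qquad j(f_\rho)(j[y\cap\beta_\rho])=\operatorname{ot}(y\cap\eta_\rho).\tag{2}$$
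This holds for $y=V_{\alpha+1}$ with $\alpha\in B$.

(a) In both cases, for $\alpha\in B$ the map $j{\restriction}V_{\alpha+1}\in M$ witnesses that $(\kappa,j[V_{\alpha+1}])\in I'$. Also $e[I]=j[I]\subseteq I'$. So $D\subseteq I'$.

Any $i\in I'_Y$ with $\delta_i,|z_i|<\kappa$ is in the range of $j$, and hence in $e[I]$. This applies to every predecessor in $I'$ of a node of $D$, so $D$ is downward closed.

(b) Let $i\in I'_Y\setminus D$. It is not of the first kind, since $V_{\gamma+1}\subseteq Y$ implies $\gamma<\kappa$. So $i=(\delta,\operatorname{ran}\sigma)$ for an elementary $\sigma:V_{\gamma+1}\to V^M_{\alpha'+1}$, where $\gamma<\lambda$, $\alpha'\in j(B)$, $\operatorname{crit}\sigma=\delta>\mu$ and $\sigma(\delta)=\lambda$. By the preceding paragraph, $\gamma\ge\kappa$.

Since $\alpha'=\sigma(\gamma)\in Y$, we have $\alpha'=j(\alpha)$ for some $\alpha\in B$. Since $\delta\subseteq Y$, we have $\delta\le\kappa$. The map
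$$\pi=j^{-1}\circ\sigma:V_{\gamma+1}\to V_{\alpha+1}$$
is elementary, fixes the ordinals below $\delta$, and sends $\delta$ to $\kappa$.

Suppose $\delta<\kappa$. Since $V_{\kappa+1}\subseteq\operatorname{dom}\pi$, the sets $S\subseteq\{x\subseteq\kappa:\operatorname{ot}x=\delta\}$ with $\pi[\kappa]\in\pi(S)$ form a normal fine $\delta$-complete ultrafilter. This contradicts (1). So $\delta=\kappa$, and $\kappa\subseteq z_i$.

(c) Continue in Case A, and let $y=\operatorname{ran}\pi$, so that $z_i=j[y]$. Since $i\notin e[K]$, the map $\pi$ is not the identity. It therefore has a critical point $\bar\rho>\kappa$. The cardinal $\rho=\pi(\bar\rho)$ is inaccessible, and $y\cap\rho=\bar\rho$.

By (2), $\beta_\rho\in y\cap\rho$, so $y\cap\beta_\rho=\beta_\rho$. Now (2) gives $\eta_\rho\in y$ and $\operatorname{ot}(y\cap\eta_\rho)=\eta_\rho$. That is, $\pi(\eta_\rho)=\eta_\rho$.

Since $\alpha\in B$, we have $\bar\rho<\rho\le\eta_\rho<\alpha$, and $\alpha$ is a limit ordinal. So $\pi$ restricts to a nontrivial elementary embedding of $V_{\eta_\rho+2}$ into itself, contradicting Kunen's theorem. ∎

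In Case B the definition of $\mathbb R$ does not depend on $j$, and we have not used that $j$ is reduced. So in that case the definition of $e$ and Lemma 8(a) apply equally to a huge embedding with critical point $\kappa$ and target $\lambda$.

## 5. Lifting the embedding

**Lemma 9.** *Let $G'$ be $\mathbb P'$-generic over $V$, and let $F=e^{-1}[G']$.*

*(a) The reduced embedding $j$ lifts in $V[G']$ to an elementary $\hat\jmath:V[F]\to M[F']$, by a definition uniform in $G'$.*

*(b) In Case B, if $j$ is instead a huge embedding with critical point $\kappa$ and target $\lambda$, then $j$ lifts to $V[F]$ in a forcing extension of $V[G']$.*

*Proof.* **A master term.** For $\beta<\lambda$, put $\mathbb R_\beta=\mathbb R|V_\beta$. This poset has size less than $\lambda$, and its nodes from $K$ are the $\alpha\in B\cap\beta$. For $\xi\in j(B)$, put $\mathbb P'_\xi=\mathbb P'|V^M_{\xi+1}$.

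For $\xi\in j(B)$ below $\sup j[\lambda]$, let $\beta(\xi)$ be the least $\beta$ with $\xi<j(\beta)$. Then $j[V_{\beta(\xi)}]\subseteq V^M_{\xi+1}$, and so $e[\mathbb R_{\beta(\xi)}]\subseteq\mathbb P'_\xi$.

Define a function $m$ with domain $\bigcup\{j(s):s\in[B]^{\le\kappa}\}$. Writing $\dot G$ for the generic filter on $\mathbb P'_\xi$, let $m(\xi)$ be the $\mathbb P'_\xi$-name for
$$\bigcup\bigl\{j(t)(\xi)^{\dot G}:(p,t)\in\mathbb R_{\beta(\xi)},\ e(p,t)\in\dot G,\ \xi\in\operatorname{dom}j(t)\bigr\}.$$

We check that $m(\xi)$ is forced to lie in ${}^{<\lambda}2$. Since $\mathbb P'_\xi$ is a complete suborder, we may check this using an arbitrary generic $G'\subseteq\mathbb P'$ and $F=e^{-1}[G']$. Suppose $(p_2,t_2)\le(p_1,t_1)$ are in $F$ and $\xi\in\operatorname{dom}j(t_1)$. By elementarity, $j(p_2)$ forces $j(t_2)(\xi)\supseteq j(t_1)(\xi)$, and $j(p_2)=e(p_2)\in G'$. Since $F\cap\mathbb R_{\beta(\xi)}$ is directed, the displayed union is a union of fewer than $\lambda$ pairwise compatible elements of ${}^{<\lambda}2$. As $\lambda$ is regular in $V[G']$, the union lies in ${}^{<\lambda}2$.

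For $\beta<\lambda$, let $m_\beta=m{\restriction}j(\beta)$. It is definable in $M$ from the restrictions of $j$ and $e$ to sets of size less than $\lambda$, and these restrictions belong to $M$. In $M$, its domain is a union of fewer than $\lambda$ sets of size at most $\lambda$. Hence $m_\beta\in j(\mathbb T)$. If $j$ is huge, the same reasoning gives $m\in j(\mathbb T)$.

We claim that for $r=(p,t)\in\mathbb R$ with $\operatorname{dom}t\subseteq\beta$,
$$(e(r),m_\beta)\le j(r)\quad\text{in }j(\mathbb R).\tag{3}$$
First, $e(r)\le e(p)=j(p)$ and $\operatorname{dom}j(t)\subseteq\operatorname{dom}m_\beta$. Now let $\xi\in\operatorname{dom}j(t)$. The restriction of $e(r)$ to $\mathbb P'_\xi$ extends $e(r|V_{\beta(\xi)})$. It therefore forces that $m(\xi)$ extends $j(t{\restriction}\beta(\xi))(\xi)$, which equals $j(t)(\xi)$. This proves (3).

Suppose now that $h\subseteq j(\mathbb T)$ contains every $m_\beta$ and that $G'\times h$ is generic over $M$. Its projection generates an $M$-generic filter $F'\subseteq j(\mathbb R)$. By (3), $j[F]\subseteq F'$, so $j$ lifts. For (b), force over $V[G']$ with $j(\mathbb T)$ below $m$ to obtain $h$.

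**Constructing $h$ for reduced $j$.** For (a), it suffices to find in $V$ an $M$-generic filter $h$ containing every $m_\beta$. Then $G'$ is generic over $M[h]\subseteq V$, so $G'\times h$ is generic over $M$.

In $M$, the poset $j(\mathbb T)$ is $j(\lambda)$-c.c. and has size $j(\lambda)$. Since $j$ is reduced, we can list its maximal antichains from $M$ as $\langle\mathcal A_\zeta:\zeta<\lambda\rangle$. We can also choose increasing ordinals $\gamma_\zeta<\lambda$ such that every member of $\mathcal A_\zeta$ has domain contained in $j(\gamma_\zeta)$.

We build a $\le_t$-decreasing sequence $\langle t_\zeta:\zeta<\lambda\rangle$ such that $\operatorname{dom}t_\zeta\subseteq j(\gamma_\zeta)$, and $t_\zeta$ extends both $m_{\gamma_\zeta}$ and a member of $\mathcal A_\zeta$.

At stage $\zeta$, let $t$ be the lower bound of the earlier terms obtained by taking unions. It belongs to $j(\mathbb T)$ by the closure of $M$. If $\xi\in\operatorname{dom}t\cap\operatorname{dom}m$, then $\xi<j(\gamma_{\zeta'})$ for some $\zeta'<\zeta$, so $t(\xi)$ is forced to extend $m(\xi)$. Adding to $t$ the values of $m_{\gamma_\zeta}$ outside $\operatorname{dom}t$ therefore gives a common extension of $t$ and $m_{\gamma_\zeta}$. Extend this below a member of $\mathcal A_\zeta$, and restrict to $j(\gamma_\zeta)$ to obtain $t_\zeta$.

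The $t_\zeta$ generate the required filter $h$. ∎

## 6. Proofs of Theorems A and B

Lemma 7 gives the cardinal structure of $W=V[F]$. In $W$, let $\mathbb S=\mathbb P'/e[F]$ be the quotient forcing for the reduced embedding. It is $\lambda$-c.c. in $W$, because $\mathbb P'$ is $\lambda$-c.c. in $V$. Forcing with $\mathbb S$ gives $V[G']$ and the embedding $\hat\jmath:W\to M[F']\subseteq V[G']$.

**The saturated ideal (both cases).** In $W$, define
$$J=\{S\subseteq\kappa:\ \Vdash_{\mathbb S}\kappa\notin\hat\jmath(S)\}.$$
Since $\operatorname{crit}\hat\jmath=\kappa$, this is a proper normal ideal. The map
$$\iota:[S]_J\mapsto\|\kappa\in\hat\jmath(S)\|$$
is an injective homomorphism from $\mathcal P(\kappa)/J$ into the Boolean completion of $\mathbb S$. As $\lambda=(\kappa^+)^W$, the ideal $J$ is saturated.

**The tree property at $\kappa$ (both cases).** Let $T\in W$ be a $\kappa$-tree. Then $T$ is the part of $\hat\jmath(T)$ below level $\kappa$. The predecessors of an element of level $\kappa$ form a cofinal branch $b\in V[G']$ of $T$.

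A set $a\in([\kappa\times\kappa]^{<\mu})^V$ meets only boundedly many levels. So $b\cap a$ is computed from $T$, $a$ and one element of $b$, and it lies in $W\subseteq V[G'|Y]$. Lemma 4 gives $b\in V[G'|Y]$. By Lemma 8(b), Lemma 5 applies to the subframe $(Y,D)$ of $(Y,I'_Y)$. Hence $b\in W$.

**Approximation (Case A).** By Lemma 8(c), $V[G'|Y]=W$. So by Lemma 4, the extension $W\subseteq V[G']$ has the $\mu$-approximation property.

The embedding $\iota$ is regular. Indeed, a maximal antichain of $\mathcal P(\kappa)/J$ can be listed as $\{[S_\xi]:\xi<\kappa\}$, and the complement of the diagonal union of the $S_\xi$ is in $J$. It is therefore forced that $\kappa\in\hat\jmath(S_\xi)$ for some $\xi<\kappa$.

Thus every extension of $W$ by $\mathcal P(\kappa)/J$ is contained in an extension by $\mathbb S$, and it inherits the $\mu$-approximation property.

**The approachability ideal (Case A).** We use an observation from [2]. Suppose $\langle a_\xi:\xi<\kappa\rangle$ witnesses $S\in I[\kappa]$ in $W$, and $S\notin J$. Choose $G'$ with $\kappa\in\hat\jmath(S)$.

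In $M[F']$ we have $\kappa<\hat\jmath(\kappa)=\mu^+$. So there is a cofinal $b\subseteq\kappa$ of order type at most $\mu$ whose proper initial segments are among the sets $\hat\jmath(a_\xi)=a_\xi$ for $\xi<\kappa$. By approximation, $b\in W$. This contradicts the regularity of $\kappa$ in $W$. Hence $I[\kappa]\subseteq J$, and Theorem A is proved.

**Chang's conjecture (Case B).** Now let $j:V\to M$ be a huge embedding with critical point $\kappa$ and target $\lambda$. In a forcing extension of $W$, lift it to $\hat\jmath:W\to M[F']$ by Lemma 9(b).

Let $\mathfrak A\in W$ be a structure on $\lambda$ in a countable language. The set $j[\lambda]\in M$ is the universe of an elementary substructure of $\hat\jmath(\mathfrak A)$. In $M[F']$ it has size $\lambda=\hat\jmath(\kappa)$. Its intersection with $\hat\jmath(\kappa)$ is $\kappa$, which has size $\mu$ there. By elementarity, $\mathfrak A$ has an elementary substructure of size $\kappa$ whose intersection with $\kappa$ has size $\mu$. So $(\lambda,\kappa)\twoheadrightarrow(\kappa,\mu)$ holds in $W$.

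**The tree property at $\lambda$ (Case B).** As the target of a huge embedding, $\lambda$ is measurable in $V$. Let $k:V\to N$ be the ultrapower by a normal measure on $\lambda$, so that ${}^\lambda N\subseteq N$.

Let $T\in W$ be a $\lambda$-tree. By the $\lambda$-c.c., $T\in V[F|Z]$ for some $Z$ with $V_\lambda\subseteq Z\subseteq X$ and $|Z|=\lambda$. By the closure of $N$, we have $T\in N[F|Z]$ and $k[Z]\in N$.

For a node $i\in k(I\cup K)$, the set $z_i$ is contained in $k(V_\lambda)$. It either has size less than $\kappa$ or has the form $V^N_{\alpha+1}$. Consequently
$$z_i\subseteq k[Z]\iff z_i\subseteq V_\lambda\iff i\in V_\lambda\iff i\in I\cup K .$$
So in $N$, the restriction of $k$ is an isomorphism from $\mathbb R|Z$ onto the complete suborder $k(\mathbb R|Z)\,|\,k[Z]$ of $k(\mathbb R|Z)$.

Force to obtain an $N$-generic $F^+\subseteq k(\mathbb R|Z)$ containing $k[F|Z]$, and lift $k$. As before, $T$ has a cofinal branch $b\in N[F^+]$, and its intersections with sets of size less than $\mu$ in $N$ lie in $N[F|Z]$. Lemma 4, applied in $N$, gives $b\in N[F|Z]\subseteq W$. This proves Theorem B. ∎

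## 7. Proof of Theorem C

Here $\mu$ is any regular uncountable cardinal.

**Deriving $\mathrm{WO}(\mu,\mu)$.** Let $\mathcal F=\{r_\xi:\xi<\mu^+\}$ witness $\mathrm{WO}(\mu,\mu^+)$, and put $\mathcal F_\gamma=\{r_\xi:\xi<\gamma\}$. Suppose $\mathrm{WO}(\mu,\mu)$ fails. For $\gamma\in[\mu,\mu^+)$, a bijection between $\gamma$ and $\mu$ shows that some $f(\gamma)<\mu^+$ exceeds the order types of all $\mathcal F_\gamma$-covered well-orderings of $\gamma$.

Let $R$ be an $\mathcal F$-covered well-ordering of $\mu^+$ of type $\alpha$. For $\beta<\mu^+$, the set $[\beta]^{<\mu}$ has a cofinal subset of size at most $\mu$. So there is $\beta'<\mu^+$ such that each element of $[\beta]^{<\mu}$ is contained in some $a\in[\beta']^{<\mu}$ with $R{\restriction}a\in\mathcal F_{\beta'}$. If $\gamma$ has cofinality $\mu$ and is closed under $\beta\mapsto\beta'$, then $R{\restriction}\gamma$ is $\mathcal F_\gamma$-covered. Hence $\operatorname{ot}(R{\restriction}\gamma)<f(\gamma)$.

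The map $\gamma\mapsto\operatorname{ot}(R{\restriction}\gamma)$ is the $\alpha$-th canonical function, and the possible $\alpha$ are unbounded in $\mu^{++}$. So $f$ dominates every canonical function on $\operatorname{cof}(\mu)$ modulo a nonstationary set. This contradicts $\mathrm{wCC}(\mu^+,\operatorname{cof}(\mu))$.

**The weak Kurepa tree.** Let $\mathcal F\subseteq H_\mu$ witness $\mathrm{WO}(\mu,\mu)$. Take $N\prec H_{\mu^+}$ of size $\mu$ with $\mathcal F\cup\mu\subseteq N$. Call $g:\mu\to\mu^+$ *good* if for every $\xi<\mu$, the prewellordering
$$R^g_\xi=\{(\eta,\zeta)\in\xi\times\xi:g(\eta)\le g(\zeta)\}$$
belongs to $N$. The rank function of an $\mathcal F$-covered well-ordering of $\mu$ is good. So the relations $R^g_\xi$ for good $g$, ordered by restriction, form a tree of size and height $\mu$ with at least $\mu^+$ cofinal branches.

**Weak square.** Suppose $g$ is good with range $\alpha$, and $0<\beta<\alpha$. Let $g^\beta$ be obtained by replacing all values $\ge\beta$ by $0$. It is good with range $\beta$, since all initial segments of $R^g_\xi$ belong to $N$. So every nonzero $\alpha<\mu^+$ is the range of a good $g$. Put
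$$P_\alpha=\{g[a]:a\in N\cap[\mu]^{<\mu}\}.$$

As in [2], this family does not depend on $g$. If $g'$ is also good with range $\alpha$, then $g[\xi]=g'[\xi]$ for unboundedly many $\xi<\mu$. For such $\xi$ and $\eta,\zeta<\xi$, we have $g(\eta)=g'(\zeta)$ exactly when the rank of $\eta$ in $R^g_\xi$ equals the rank of $\zeta$ in $R^{g'}_\xi$. This relation belongs to $N$, so each $g[a]$ with $a\in N$ and $a\subseteq\xi$ equals $g'[a']$ for some $a'\in N$ with $a'\subseteq\xi$.

Clearly $|P_\alpha|\le\mu$. Using $g^\beta$ and the set $\{\eta\in a:g(\eta)<\beta\}\in N$, we get
$$x\in P_\alpha\text{ and }0<\beta<\alpha\ \Longrightarrow\ x\cap\beta\in P_\beta.\tag{4}$$

Let $\alpha$ be a limit ordinal, $g$ a good function with range $\alpha$, and $\xi<\mu$. The closure of $g[\xi]$ in $\alpha$ has size less than $\mu$, so it is contained in $g[\xi']$ for some $\xi'\in[\xi,\mu)$. Suprema below $\alpha$ of nonempty subsets of $g[\xi]$ are then computed as least upper bounds in $R^g_{\xi'}$. Therefore $P_\alpha$ contains both the closure of $g[\xi]$ in $\alpha$ and the set $\{\sup g[\zeta]:0<\zeta<\xi\}\cap\alpha$.

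If $\operatorname{cf}\alpha<\mu$, let $\mathcal C_\alpha$ consist of all clubs of $\alpha$ that belong to $P_\alpha$. This is nonempty, because some $g[\xi]$ is cofinal in $\alpha$. If $\operatorname{cf}\alpha=\mu$, let $\mathcal C_\alpha$ consist of the single club $\{\sup g[\zeta]:0<\zeta<\mu\}$. This club has order type $\mu$, and its proper initial segments lie in $P_\alpha$.

If $\beta<\alpha$ is a limit point of some $C\in\mathcal C_\alpha$, then $\operatorname{cf}\beta<\mu$, and $C\cap\beta\in\mathcal C_\beta$ by (4). So the $\mathcal C_\alpha$ form a $\square^*_\mu$-sequence. ∎
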